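\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Szabo}{Szab\'{o}}
\newcommand{\Ozsvath}{Ozsv\'{a}th}
\newcommand{\Nemethi}{N\'{e}methi}

\begin{document}

\title{Absolute gradings, sharp four-manifolds and regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Heegaard Floer correction terms of all rational homology spheres that bound sharp four-manifolds with both orientations. They are given by an explicit formula in terms of a regular matroid. The matroid is unique, and every regular matroid occurs. It follows that an L-space with two such fillings need not be the branched double cover of an alternating link, although it has the Floer homology of one if its first homology has order at most $80$, and it is one if it is the link of a surface singularity.
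\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In \cite{OSabs}, Peter \Ozsvath{} and Zolt\'{a}n \Szabo{} used the absolute grading on Heegaard Floer homology to define the correction terms of a rational homology sphere, and they showed that these numbers constrain its definite fillings. The absolute grading is defined through Whitney triangles, and the Maslov index formula of Sucharit Sarkar \cite[Section 5.1]{Sarkar} leads to an algorithm for it. Closed formulas are harder to come by. They are available when the three-manifold bounds a four-manifold for which the constraint is an equality, and such a four-manifold is called sharp. The basic example is the branched double cover of a non-split alternating link. It is an L-space, it bounds a sharp four-manifold with either orientation, and its correction terms can be read off from the Tait graph \cite{OSdouble}. Joshua Greene proved in \cite{GreeneMutation} that, conversely, these correction terms determine the Tait graph of a reduced diagram up to $2$-isomorphism.

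One would like to know whether this combinatorial behavior is special to alternating links. The question has two natural forms. The first, which we recall from Greene's work, asks whether an L-space with sharp fillings of both orientations must be the branched double cover of an alternating link. The second, posed by Greene and Adam Levine \cite[Question 1.2]{GL}, asks the same of a rational homology sphere $Y$ that has a Heegaard diagram with exactly $|H_1(Y)|$ generators. We do not settle the second question. We answer the first in the negative, and we find the statement that should replace it: the correction terms of the manifolds with two sharp fillings are classified by regular matroids, and those of alternating links correspond to the planar ones. This is a classification of correction terms and of intersection forms, and not of homeomorphism types.

The new ingredient is Theorem \ref{thm:cube}, which shows that the condition imposed on the two intersection lattices by Donaldson's theorem forces them to be the flow and cut lattices of a regular matroid. The converse implication is known, by work of Greene \cite{GreeneMutation} for graphs and of Emeric Gioan \cite{Gioan} for regular matroids. The way in which we combine correction terms with the theorems of Donaldson and Elkies is Greene's \cite{GreeneMutation,GreeneNote}. The L-spaces in our counterexamples were found by Ian Agol \cite{Agol}.

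The paper is arranged as follows. Section \ref{sec:setting} fixes the notation, lists the results that we quote, and ends with the formula. Section \ref{sec:properties} contains the lattice theory. In Section \ref{sec:main} we prove the formula and the classification, and in Section \ref{sec:applications} we apply them to alternating links and to links of singularities.

\section{Setting}\label{sec:setting}

All manifolds are smooth, compact, connected and oriented, and homology has integer coefficients. Let $Y$ be a rational homology $3$-sphere. The set $\Spinc(Y)$ is a torsor over $H^2(Y)$, and the correction terms form a function
$$d(Y)\colon\Spinc(Y)\to\Q,\qquad \mf{t}\mapsto d(Y,\mf{t}).$$
Two rational valued functions on torsors are \emph{isomorphic} if they correspond under a bijection of the torsors which is equivariant for some isomorphism of the groups. By \cite{OSabs}, the isomorphism class of $d(Y)$ is an invariant of integral homology cobordism, and $d(-Y,\mf{t})=-d(Y,\mf{t})$. The manifold $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ is free of rank $|H_1(Y)|$. In that case $d(Y)$ determines the absolutely graded modules $HF^+(Y,\mf{t})$.

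If $X$ is a negative definite $4$-manifold with boundary $Y$, and if $\mf{s}\in\Spinc(X)$ restricts to $\mf{t}$, then by \cite[Theorem 9.6]{OSabs},
\begin{equation}\label{eq:bound}
c_1(\mf{s})^2+b_2(X)\leq 4d(Y,\mf{t}).
\end{equation}
We call $X$ \emph{sharp} if every $\mf{t}\in\Spinc(Y)$ has an extension $\mf{s}$ for which equality holds. Nothing is assumed about $H_1(X)$, and $Y$ is not required to be an L-space. We call $Y$ \emph{doubly sharp} if both $Y$ and $-Y$ bound sharp manifolds. The \emph{lattice of $X$} is $H_2(X)$ modulo torsion, with the negative of the intersection form.

All our lattices are integral and positive definite. For a lattice $\Lambda$ with dual $\Lambda^*$, let $\Char(\Lambda)$ be the set of $\chi\in\Lambda^*$ such that $\chi\cdot x\equiv|x|^2\pmod 2$ for all $x\in\Lambda$. The quotient $\mc{C}(\Lambda)=\Char(\Lambda)/2\Lambda$ is a torsor over $\Lambda^*/\Lambda$, where $a$ acts by adding $2a$. Define
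$$d_\Lambda([\chi])=\max_{x\in\Lambda}\frac{\rk\Lambda-|\chi+2x|^2}{4}.$$
Since $|\chi+2x|^2-|\chi|^2=4(\chi\cdot x+|x|^2)$ is a multiple of $8$, we have
\begin{equation}\label{eq:modtwo}
d_\Lambda([\chi])\equiv\frac{\rk\Lambda-|\chi|^2}{4}\pmod{2\Z}.
\end{equation}

For a finite set $E$, give $\Z^E$ the standard inner product and the standard basis $\{e_i\}_{i\in E}$. Its characteristic vectors are the \emph{odd vectors}, those with all entries odd. An odd vector $c$ has $|c|^2\geq|E|$, with equality exactly when it is a \emph{sign vector}, that is, when $c\in\{\pm1\}^E$. We will recognize this lattice in two ways. By Donaldson \cite{Donaldson}, the lattice of a closed negative definite $4$-manifold is isometric to some $\Z^E$, whatever its fundamental group. By Elkies \cite{Elkies}, so is any unimodular lattice $\Gamma$ all of whose characteristic vectors satisfy $|\chi|^2\geq\rk\Gamma$.

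Throughout, $F\subset\Z^E$ denotes a primitive sublattice, meaning that $\Z^E/F$ is torsion-free, and $C\subset\Z^E$ denotes its orthogonal complement. Let $\pi_F$ and $\pi_C$ be the orthogonal projections to their real spans. Primitivity is equivalent to $\pi_F(\Z^E)=F^*$. Thus $\pi_F$ induces an isomorphism $\Z^E/(F\oplus C)\cong F^*/F$, and an equivariant bijection
\begin{equation}\label{eq:classes}
\{\text{odd vectors}\}/2(F\oplus C)\longrightarrow\mc{C}(F).
\end{equation}
The same holds with $F$ and $C$ exchanged. The \emph{class} of an odd vector is its image in the left side of (\ref{eq:classes}).

A \emph{circuit} of $F$ is a primitive vector of $F$ whose support is minimal among the supports of the non-zero vectors of $F$. A vector $y$ \emph{conforms} to $x$ if $x_iy_i>0$ whenever $y_i\neq0$. We need two standard facts about linear inequalities, for which see \cite{Rockafellar}.
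\begin{enumerate}
\item[(A)] If $x\in F\otimes\R$ and $x_i\neq0$, then some circuit $y$ of $F$ with $y_i\neq0$ conforms to $x$.
\item[(B)] For each $i\in E$, one of $F\otimes\R$ and $C\otimes\R$ contains a vector with non-negative entries whose $i$-th entry is positive.
\end{enumerate}

The sublattice $F$ is \emph{regular} if all its circuits have entries in $\{0,\pm1\}$. The supports of the circuits then define a matroid $M$ on $E$, and the matroids obtained in this way are the \emph{regular matroids}. We call $F$ and $C$ the \emph{flow lattice} and the \emph{cut lattice} of $M$. The following facts are classical \cite{Tutte,Oxley}. The matroid determines $F$ up to changing the signs of coordinates. The lattice $C$ is also regular, and its matroid is the dual matroid $M^*$. The order of $F^*/F$ is the number of bases of $M$. For a graph $G$ with edge set $E$, the lattice $H_1(G)\subset\Z^E$ is regular, and its matroid is the cycle matroid $M(G)$. A matroid is \emph{planar} if it is the cycle matroid of a planar graph, and $M(G)$ is planar exactly when $G$ is. A regular matroid is planar if and only if it has none of $M(K_5)$, $M(K_{3,3})$ and their duals as a minor.

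An element $i\in E$ is a \emph{loop} if $e_i\in F$ and a \emph{coloop} if $e_i\in C$. We call $M$ \emph{reduced} if it has neither, and the \emph{reduction} of $M$ is obtained by deleting all of them. By a theorem of Su and Wagner \cite{SW}, two regular matroids without coloops are isomorphic if their flow lattices are isometric. We write $d(M)$ for $d_F$. Deleting a coloop leaves $F$ unchanged and deleting a loop removes an orthogonal summand $\Z$, so $d(M)$ depends only on the reduction of $M$.

We can now state the formula. We will show that for every doubly sharp $Y$ there is a regular $F\subset\Z^E$ such that the $\Spinc$ structures on $Y$ are the classes $[\ep]$ of the sign vectors, and
$$d(Y,[\ep])=\frac{\rk F-|\pi_F(\ep)|^2}{4}\qquad\text{for every }\ep\in\{\pm1\}^E.$$

\section{Some properties of regular lattices}\label{sec:properties}

We begin with the theorem on which everything else rests. In the language of Greene and Owens \cite{GO}, it says that $F\oplus C$ is cubiquitous exactly when $F$ is regular. A related characterization of regularity, which compares the number of bases of an oriented matroid with its number of reversal classes, is due to Gioan and Yuen \cite{GY}. The first step below is an integral version of Minty's painting lemma.

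\begin{thm}\label{thm:cube}
A primitive sublattice $F\subset\Z^E$ is regular if and only if every class of odd vectors contains a sign vector.
\end{thm}

\begin{proof}
Both conditions are unaffected by changing the signs of coordinates, and we will make such changes freely.

Assume that every class contains a sign vector. We first prove the following statement.
\begin{enumerate}
\item[($*$)] For every sign vector $\ep$ and every $j\in E$, there is a vector $u\in F\cup C$ with $\ep_ju_j\geq1$, and with $\ep_ku_k\in\{0,1\}$ for all $k\neq j$.
\end{enumerate}
We may take $\ep=(1,\ldots,1)$. Let $\ep'$ be a sign vector in the class of $\ep+2e_j$, and write
$$\ep+2e_j-\ep'=2(x+y),\qquad x\in F,\quad y\in C.$$
Then $x_j+y_j\in\{1,2\}$, and $x_k+y_k\in\{0,1\}$ for $k\neq j$. It follows that $x_jy_j\leq1$, with equality only if $x_j=y_j=1$. It also follows that $x_ky_k\leq0$ for $k\neq j$, and that $x_k,y_k\in\{0,1\}$ when this product is zero. Now we use
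$$\sum_{k\in E}x_ky_k=x\cdot y=0.$$
If $x_jy_j\leq0$, then every term vanishes, and we let $u$ be whichever of $x$ and $y$ has a non-zero $j$-th entry. If $x_jy_j=1$, then exactly one other term $x_ly_l$ equals $-1$ and the remaining terms vanish. In this case we let $u$ be whichever of $x$ and $y$ has $l$-th entry $+1$. This proves ($*$).

Suppose now that $F$ is not regular. A circuit of $F$ is primitive in $\Z^E$, so if its non-zero entries all have the same absolute value, then they are $\pm1$. Hence there is a circuit $\lambda$ and there are indices $i,j$ with $|\lambda_i|>|\lambda_j|>0$. We may assume that $\lambda$ has non-negative entries. Let $S$ be its support. By the minimality of $S$, the space $(F\otimes\R)\cap\R^S$ is spanned by $\lambda$. Therefore the image of $C\otimes\R$ under the coordinate projection to $\R^S$ is the hyperplane orthogonal to $\lambda$. In particular, there is a vector $z\in C\otimes\R$ with
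$$z_i=\lambda_j,\qquad z_j=-\lambda_i,\qquad z_k=0\text{ for }k\in S\setminus\{i,j\}.$$
Choose a sign vector $\ep$ with $\ep_k=1$ for $k\in S$ and with $\ep_kz_k\leq0$ for $k\notin S$. Let $u$ be the vector given by ($*$) for $\ep$ and $j$. Its entries in $S$ are non-negative and $u_j\geq1$, so $u\cdot\lambda>0$. Thus $u$ is not in $C$, and it must lie in $F$. But $u_kz_k\leq0$ for $k\notin S$, and $u_i\leq1$, so
$$0=u\cdot z\leq\lambda_ju_i-\lambda_iu_j\leq\lambda_j-\lambda_i<0.$$
This contradiction shows that $F$ is regular.

For the converse, assume that $F$, and hence $C$, is regular. Let $c$ be an odd vector of least norm in its class. We may assume that its entries are positive. Suppose that $c_i\geq3$ for some $i$. By (B) and (A), there is a circuit $y$ of $F$ or of $C$ with entries in $\{0,1\}$ and with $y_i=1$. Then $c-2y$ is in the class of $c$, and
$$|c-2y|^2=|c|^2-4\sum_k y_k(c_k-1)<|c|^2,$$
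which is impossible. So $c$ is a sign vector.
\end{proof}

Next we observe that no maximization is needed to evaluate $d_F$ on a sign vector.

\begin{thm}\label{thm:formula}
For every sign vector $\ep$,
$$d_F([\pi_F\ep])=\frac{\rk F-|\pi_F\ep|^2}{4}=-d_C([\pi_C\ep]).$$
Consequently, if $F$ is regular, then $d_F([\pi_Fc])=-d_C([\pi_Cc])$ for every odd vector $c$.
\end{thm}

\begin{proof}
For $x\in F$, the odd vector $\ep+2x$ is at least as long as $\ep$, and the two vectors have the same image under $\pi_C$. Hence $|\pi_F\ep+2x|^2\geq|\pi_F\ep|^2$, which is the first equality. The same argument applies to $C$, and the second equality follows from $|\pi_F\ep|^2+|\pi_C\ep|^2=|E|=\rk F+\rk C$. The last sentence then follows from Theorem \ref{thm:cube}.
\end{proof}

We now show that the function $d(M)$ remembers $M$. For graphs this is the combinatorial theorem of \cite{GreeneMutation}, and the gluing in the proof is taken from there.

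\begin{thm}\label{thm:unique}
Let $M$ and $M'$ be reduced regular matroids. If $d(M)$ and $d(M')$ are isomorphic, then so are $M$ and $M'$.
\end{thm}

\begin{proof}
Let $F,C\subset\Z^E$ and $F',C'\subset\Z^{E'}$ be their flow and cut lattices. Let $\varphi\colon\mc{C}(F)\to\mc{C}(F')$ be a bijection with $d_{F'}\circ\varphi=d_F$, equivariant for an isomorphism $\psi\colon F^*/F\to F'^*/F'$. By (\ref{eq:modtwo}), for $\chi\in\Char(F)$ and $a,b\in F^*$ we have, modulo $2\Z$,
\begin{align}
d_F([\chi+2a])-d_F([\chi])&\equiv-(\chi\cdot a+|a|^2),\label{eq:first}\\
d_F([\chi+2a+2b])-d_F([\chi+2a])-d_F([\chi+2b])+d_F([\chi])&\equiv-2a\cdot b,\label{eq:second}
\end{align}
and likewise for $F'$. By (\ref{eq:second}), $\psi$ preserves inner products modulo $\Z$. Define
$$\Gamma=\{(a,\pi_{C'}z)\ :\ a\in F^*,\ z\in\Z^{E'},\ \psi[a]=[\pi_{F'}z]\}\subset F^*\oplus C'^*.$$
The inner product of $(a,\pi_{C'}z)$ and $(b,\pi_{C'}w)$ is congruent to $z\cdot w$ modulo $\Z$, so $\Gamma$ is an integral lattice. It contains $F\oplus C'$ with index $|F^*/F|$, while $F\oplus C'$ has determinant $|F^*/F|^2$. So $\Gamma$ is unimodular. Since $\psi$ is an isomorphism, an element of $\Gamma$ with one component zero has its other component in $F$ or in $C'$. Thus $F$ and $C'$ are primitive in $\Gamma$, and each is the orthogonal complement of the other.

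Consider the pairs $\xi=(\chi,\pi_{C'}c)$, where $\chi\in\Char(F)$, the vector $c\in\Z^{E'}$ is odd, and $\varphi[\chi]=[\pi_{F'}c]$. For $\gamma=(a,\pi_{C'}z)\in\Gamma$, the congruence (\ref{eq:first}) for $F$ and $F'$ gives
$$\chi\cdot a+|a|^2\equiv\pi_{F'}c\cdot\pi_{F'}z+|\pi_{F'}z|^2\pmod{2\Z},$$
and therefore $\xi\cdot\gamma+|\gamma|^2\equiv c\cdot z+|z|^2\equiv0$. So these pairs are characteristic vectors of $\Gamma$. They form a non-empty set invariant under $2\Gamma$, so they are all of the characteristic vectors. By Theorem \ref{thm:formula}, the least squared norm in $\xi+2(F\oplus C')$ is
$$\rk F-4d_F([\chi])+\rk C'-4d_{C'}([\pi_{C'}c])=\rk\Gamma.$$
By Elkies' theorem, $\Gamma\cong\Z^{E''}$ for some set $E''$. The same computation shows that every class of odd vectors modulo $2(F\oplus C')$ contains a sign vector.

Theorem \ref{thm:cube} now provides a regular matroid $M''$ on $E''$ with flow lattice $F$ and cut lattice $C'$. Neither lattice contains a vector of norm one, so $M''$ is reduced. The theorem of Su and Wagner gives $M''\cong M$ and $(M'')^*\cong(M')^*$. Hence $M\cong M'$.
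\end{proof}

The last property is a standard one, and we will use it as a test for regularity.

\begin{thm}\label{thm:short}
Let $F$ be regular, and let $x\in F$ have least norm in $x+2F$. Then all entries of $x$ lie in $\{0,\pm1\}$.
\end{thm}

\begin{proof}
If $|x_i|\geq2$, then (A) gives a circuit $y$ with $y_i\neq0$ that conforms to $x$. Its entries lie in $\{0,\pm1\}$, so $|x-2y|^2=|x|^2-4\sum_k|y_k|(|x_k|-1)<|x|^2$.
\end{proof}

\section{$d(Y)\cong d(M)$}\label{sec:main}

This section proves the main theorem. We first obtain a matroid from a pair of sharp fillings, and then a pair of sharp fillings from a matroid.

\begin{thm}\label{thm:main}
Let $X_+$ and $X_-$ be sharp manifolds with boundaries $Y$ and $-Y$. Then their lattices are the flow lattice $F$ and the cut lattice $C$ of a regular matroid $M$ on a set $E$. Moreover, there is an equivariant identification of $\Spinc(Y)$ with the set of classes of sign vectors, under which
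$$d(Y,[\ep])=\frac{\rk F-|\pi_F\ep|^2}{4}$$
for every $\ep\in\{\pm1\}^E$. In particular, $d(Y)\cong d(M)$.
\end{thm}

\begin{proof}
The closed manifold $W=X_+\cup_YX_-$ is negative definite. Using Donaldson's theorem and Poincar\'{e} duality, we identify both $H_2(W)$ and $H^2(W)$, modulo torsion, with $\Z^E$. Let $F$ and $C$ be the images of $H_2(X_+)$ and $H_2(X_-)$. They are orthogonal copies of the lattices of $X_+$ and $X_-$, and their ranks add up to $|E|$.

Every $\Spinc$ structure on $Y$ extends over both fillings, so both restriction maps $H^2(X_\pm)\to H^2(Y)$ are onto. By the Mayer--Vietoris sequence, both maps $H^2(W)\to H^2(X_\pm)$ are onto. Hence $\Z^E$ surjects onto $F^*$ and onto $C^*$. So $F$ and $C$ are primitive, and $C$ is the orthogonal complement of $F$, as the notation suggests.

The map $H^2(W)\to H^2(Y)$ is onto, and its kernel is the image of
$$H^2(W,Y)\cong H_2(X_+)\oplus H_2(X_-).$$
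We claim that this kernel contains the torsion subgroup. By duality, $H_2(X_+,Y)\to H_1(Y)$ is onto, so $H_1(Y)\to H_1(X_+)$ is zero, and so is $H_1(Y)\to H_1(W)$. Therefore the torsion subgroup $\operatorname{Ext}(H_1(W),\Z)$ of $H^2(W)$ restricts to zero on $Y$, as claimed. We conclude that $H^2(Y)\cong\Z^E/(F\oplus C)$.

Given $\mf{t}\in\Spinc(Y)$, extend it to $\mf{s}\in\Spinc(W)$. Then $c_1(\mf{s})$ is an odd vector, and by the previous paragraph its class depends only on $\mf{t}$. This defines a map from $\Spinc(Y)$ to the set of classes of odd vectors. It is equivariant for the isomorphism $H^2(Y)\cong\Z^E/(F\oplus C)$, and hence it is a bijection.

Now choose extensions $\mf{s}_\pm$ of $\mf{t}$ over $X_\pm$ that attain equality in (\ref{eq:bound}), and glue them to obtain $\mf{s}$. Then
$$c_1(\mf{s})^2+|E|=\big(c_1(\mf{s}_+)^2+b_2(X_+)\big)+\big(c_1(\mf{s}_-)^2+b_2(X_-)\big)=4d(Y,\mf{t})+4d(-Y,\mf{t})=0.$$
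So the odd vector $\ep=c_1(\mf{s})$ has $|\ep|^2=|E|$, and it is a sign vector. Thus every class contains a sign vector, and $F$ is regular by Theorem \ref{thm:cube}. Finally $c_1(\mf{s}_+)^2=-|\pi_F\ep|^2$, which proves the formula for this $\ep$. By Theorem \ref{thm:formula} the right side of the formula is $d_F([\pi_F\ep])$, so it is the same for all sign vectors in the class.
\end{proof}

In the other direction, we embed the two fillings in a connected sum of copies of $\overline{\mathbb{CP}}{}^2$. The last step of the proof is the argument used for alternating links in \cite{GreeneNote}.

\begin{thm}\label{thm:realize}
Let $F\subset\Z^E$ be regular, with basis $x^1,\ldots,x^r$. Let $V_1\cup\cdots\cup V_r$ and $\bigcup_{i\in E}c_i$ be disjoint oriented unlinks in $S^3$ with $\operatorname{lk}(V_k,c_i)=x^k_i$. Let $N$ be obtained by $0$-surgery on every $V_k$ and $(-1)$-surgery on every $c_i$. Then $N$ is a doubly sharp rational homology sphere, $d(-N)\cong d_F$, and $d(N)\cong d_C$. Such a pair of unlinks exists for every $F$.
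\end{thm}

\begin{proof}
To find the links, start with the unlink $\bigcup c_i$ and with any curves $V_k$ that have the required linking numbers. Then change crossings among the $V_k$ until they form an unlink.

Attach $(-1)$-framed $2$-handles to $B^4$ along the $c_i$. The new boundary is $S^3$, and adding a $4$-handle gives a closed manifold $W$ with lattice $\Z^E$. The standard basis is represented by the cores of the $2$-handles, capped off by disks in $B^4$. The curves $V_k$ bound disjoint standard disks in $B^4$, and they lie in the boundary of the $4$-handle. Let $X_+$ be the union of the $4$-handle with tubular neighborhoods of these disks, and let $X_-$ be the closure of its complement. Then $\del X_-=N$, and we put $Y=\del X_+=-N$.

The manifold $X_+$ is a ball with $r$ $2$-handles. The class of the $k$-th handle meets the $i$-th basis element $\operatorname{lk}(V_k,c_i)$ times, up to an overall sign. So $H_2(X_+)$ maps isomorphically onto $F$. In particular $Y$ is a rational homology sphere, both $X_+$ and $X_-$ are negative definite, and restriction from $X_+$ identifies $\Spinc(Y)$ with $\mc{C}(F)$.

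Let $\mf{t}\in\Spinc(Y)$. By (\ref{eq:classes}) and Theorem \ref{thm:cube}, it is the restriction of some $\mf{s}\in\Spinc(W)$ whose first Chern class is a sign vector $\ep$. Apply (\ref{eq:bound}) to the restrictions of $\mf{s}$ to $X_+$ and to $X_-$. The left sides add up to $c_1(\mf{s})^2+|E|=0$, and the right sides add up to $4d(Y,\mf{t})+4d(-Y,\mf{t})=0$. Hence both inequalities are equalities, and $X_+$ and $X_-$ are sharp. By Theorem \ref{thm:formula}, $d(Y,\mf{t})=d_F([\pi_F\ep])$ and $d(N,\mf{t})=d_C([\pi_C\ep])$.
\end{proof}

Putting the pieces together gives the classification.

\begin{thm}\label{thm:classification}
For every doubly sharp $Y$ there is a reduced regular matroid $M(Y)$, unique up to isomorphism, with $d(Y)\cong d(M(Y))$. Every reduced regular matroid occurs. The matroid $M(Y)$ is an invariant of integral homology cobordism, it has $|H_1(Y)|$ bases, and $M(-Y)\cong M(Y)^*$. The lattice of any sharp filling of $Y$ is the orthogonal sum of the flow lattice of $M(Y)$ and a standard lattice $\Z^k$.
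\end{thm}

\begin{proof}
Let $M(Y)$ be the reduction of the matroid in Theorem \ref{thm:main}. Theorem \ref{thm:unique} gives uniqueness, and with it the invariance under homology cobordism. Theorem \ref{thm:realize} shows that every reduced regular matroid occurs. The number of bases is $|F^*/F|=|H^2(Y)|$, and exchanging $X_+$ with $X_-$ exchanges $F$ with $C$. For the last statement, take the given filling as $X_+$ in Theorem \ref{thm:main}, and let $k$ be the number of loops.
\end{proof}

\section{Two applications}\label{sec:applications}

We now return to the first question from the introduction. For a link $L\subset S^3$, let $\Sigma(L)$ be its branched double cover. If $L$ has a connected reduced alternating diagram, then \cite[Section 3]{OSdouble} shows that $\Sigma(L)$ is a doubly sharp L-space, and that the lattices of its two sharp fillings are the flow lattices of the two Tait graphs. So $M(\Sigma(L))$ is the cycle matroid of one of the Tait graphs, and passing to the mirror image exchanges the two. A split link has $b_1(\Sigma(L))>0$, so split links play no role here.

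\subsection{Alternating links}

The classification says exactly when a doubly sharp manifold has the correction terms of the cover of an alternating link.

\begin{thm}\label{thm:planar}
Let $Y$ be doubly sharp. Then $d(Y)\cong d(\Sigma(L))$ for some non-split alternating link $L$ if and only if $M(Y)$ is planar. This is always the case when $|H_1(Y)|\leq80$. If it is the case and $Y$ is an L-space, then $Y$ and $\Sigma(L)$ have the same absolutely graded Heegaard Floer homology.
\end{thm}

\begin{proof}
A reduced planar matroid is the cycle matroid of a connected plane graph with no loops and no bridges, and such a graph is a Tait graph of a connected reduced alternating diagram. The first statement therefore follows from Theorem \ref{thm:classification}. A non-planar regular matroid has $M(K_5)$, $M(K_{3,3})$ or the dual of one of them as a minor. The graphs $K_5$ and $K_{3,3}$ have $125$ and $81$ spanning trees, dual matroids have equally many bases, and passing to a minor does not increase the number of bases. So $|H_1(Y)|\geq81$ if $M(Y)$ is not planar. The last statement holds because the correction terms of an L-space determine its Floer homology.
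\end{proof}

To see that non-planar matroids come from L-spaces, we apply Theorem \ref{thm:realize} to the augmented chainmail links of \cite{Agol}. Let $G$ be a connected graph, possibly with loops and multiple edges, with a vertex $v_0$ such that $G-v_0$ is planar. Draw $G-v_0$ on a sphere $S^2\subset S^3$ with a collar $S^2\times[-2,2]$. Thicken each vertex $v\neq v_0$ to a disk $D_v\subset S^2$, and put $V_v=\del D_v$.

To the edges $i$ of $G$ we assign disjoint arcs $a_i\subset S^2$. For an edge of $G-v_0$, the arc follows the edge and enters the disk at each end a little way. For an edge joining $v\neq v_0$ to $v_0$, it is a short arc that crosses $V_v$ once. For a loop at $v_0$, it is a short arc away from all the disks. Let $c_i$ be the boundary of the rectangle $a_i\times[-1,1]$. Let $N(G)$ be obtained by $0$-surgery on the circles $V_v$ and $(-1)$-surgery on the circles $c_i$. The notation suppresses the choices made, and the next theorem holds for all of them. The fact that $N(G)$ is an L-space is due to Agol, and we include the short induction for completeness.

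\begin{thm}\label{thm:apex}
The manifold $N(G)$ is a doubly sharp L-space, and $M(N(G))$ is the reduction of $M(G)$. If $G$ is not planar, then $N(G)$ is not integrally homology cobordant to the branched double cover of any alternating link. In particular, $N(K_{3,3})$ is such an example, and its first homology has order $81$.
\end{thm}

\begin{proof}
The $V_v$ bound disjoint disks and the $c_i$ bound disjoint rectangles, so both families are unlinks. Orient the disks as subsets of $S^2$. The circle $c_i$ crosses $S^2$ at the two ends of $a_i$, in opposite directions. Therefore the numbers $\operatorname{lk}(V_v,c_i)$ form a signed incidence matrix of $G$, with the row of $v_0$ removed. Its rows are a basis of the cut lattice of $G$, whose orthogonal complement is $H_1(G)$. By Theorem \ref{thm:realize}, $N(G)$ is doubly sharp and $d(N(G))\cong d(M(G))$. In particular, $|H_1(N(G))|$ is the number $\tau(G)$ of spanning trees. Loops and coloops do not affect planarity, so the assertion about alternating links follows from Theorem \ref{thm:planar}. It applies to $K_{3,3}$, which becomes planar when a vertex is removed.

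We prove that $N(G)$ is an L-space by induction on the number of edges. If there are none, then $N(G)=S^3$. We will use the usual cancellation move: if a $0$-framed unknot bounds a disk that meets the rest of an integral surgery diagram in one point, then the unknot can be erased together with the component through that point.

Suppose that $G$ has a loop $i$. We claim that $c_i$ is a split unknot. This is clear for a loop at $v_0$. For a loop at $v\neq v_0$, close up $a_i$ inside $D_v$ to a simple closed curve $b$ that misses the other arcs. Cap off $b\times[-2,2]$ by disks in $S^2\times\{\pm2\}$. The resulting sphere contains $c_i$, and it meets the rest of the link only in two points of the rectangle $a_i\times[-1,1]$. The complement of that rectangle is the required disk. Blowing down $c_i$ shows that $N(G)=N(G-i)$.

Suppose next that $G$ is a tree. It has a leaf $v\neq v_0$, with edge $i$, and the disk $D_v$ meets the rest of the link in one point of $c_i$. Cancelling $V_v$ and $c_i$ shows that $N(G)=N(G-v)$.

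In the remaining case, some edge $i$ is neither a loop nor a bridge. Changing the coefficient of $c_i$ to $\infty$ gives $N(G-i)$. We claim that changing it to $0$ gives $N(G/i)$. If $i$ joins $v$ to $v_0$, then $c_i$ cancels $V_v$, and what is left is a diagram for $G/i$. If $i$ joins two vertices $u$ and $v$ of $G-v_0$, slide $V_u$ over $V_v$, using a parallel copy of $V_v$ just outside $D_v$ and a band in $S^2$ along $a_i$. The new curve has framing $0$, and it bounds a disk in $S^2$ that contains $D_u$, $D_v$ and $a_i$. The rectangle spanning $c_i$ now meets the rest of the link in one point of $V_v$. Cancelling $c_i$ and $V_v$ again leaves a diagram for $G/i$.

Thus $N(G)$, $N(G-i)$ and $N(G/i)$ are fillings of one manifold along three slopes at pairwise distance one. The last two are L-spaces by induction, and $\tau(G)=\tau(G-i)+\tau(G/i)$. Under these conditions the surgery exact triangle shows that $N(G)$ is an L-space \cite[Proposition 2.1]{OSlens}.
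\end{proof}

\subsection{Links of surface singularities}

For links of singularities, regularity is restrictive enough to give a positive answer to the question. Recall that the minimal resolution of a rational surface singularity is a plumbing of disk bundles over spheres along a tree, with Euler numbers $-b_v\leq-2$. A vertex $v$ is \emph{bad} if its valence exceeds $b_v$. We use two theorems of \Nemethi{}. The link of a normal surface singularity is an L-space if and only if the singularity is rational \cite{NemethiL}, and in that case the plumbing is sharp \cite{NemethiPlumbed}.

\begin{thm}\label{thm:singularity}
Let $Y$ be the link of a normal surface singularity. The following conditions are equivalent.

(1) $Y$ is the branched double cover of a non-split alternating link.

(2) $Y$ is a doubly sharp L-space.

(3) The singularity is rational, and its minimal resolution has no bad vertex.
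\end{thm}

\begin{proof}
\textbf{(1)$\Rightarrow$(2)} This is the result of \cite{OSdouble} quoted above.

\textbf{(2)$\Rightarrow$(3)} The singularity is rational and its minimal resolution is sharp. By Theorem \ref{thm:main}, the lattice of the resolution is a regular lattice $F\subset\Z^E$. It has the vertices of the tree as a basis, with $|v|^2=b_v$, with $u\cdot v=-1$ for adjacent vertices, and with $u\cdot v=0$ for all other pairs.

By Artin's criterion \cite{Artin}, every non-zero effective cycle has arithmetic genus at most zero. For a non-zero vector $x=\sum_vn_vv$ with all $n_v\geq0$, this says that
\begin{equation}\label{eq:artin}
|x|^2\geq2+\sum_v(b_v-2)|n_v|.
\end{equation}
Distinct vertices have non-positive products, so replacing each $n_v$ by $|n_v|$ does not increase $|x|^2$. Hence (\ref{eq:artin}) holds for every non-zero $x\in F$.

If $x\in v+2F$, then $n_v$ is odd, and (\ref{eq:artin}) gives $|x|^2\geq b_v$. By Theorem \ref{thm:short}, the vector $v\in\Z^E$ has entries in $\{0,\pm1\}$. So its support has exactly $b_v$ elements.

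Let $u$ and $u'$ be distinct neighbors of $v$. They are not adjacent, so $|u\pm u'|^2=b_u+b_{u'}$. If $x\in u+u'+2F$, then (\ref{eq:artin}) gives $|x|^2\geq b_u+b_{u'}-2$. The squared norms in a coset of $2F$ are all congruent modulo $4$, so in fact $|x|^2\geq b_u+b_{u'}$. Thus $u+u'$ and $u-u'$ both have least norm in their common coset, and by Theorem \ref{thm:short} both have entries in $\{0,\pm1\}$. This forces $u$ and $u'$ to have disjoint supports.

The neighbors of $v$ therefore have pairwise disjoint supports, and each of these meets the support of $v$. So $v$ has at most $b_v$ neighbors.

\textbf{(3)$\Rightarrow$(1)} This implication is classical. Add a vertex to the tree, and join it to each vertex $v$ by as many edges as are needed to raise the valence of $v$ to $b_v$. The result is a connected planar graph. By Montesinos' construction \cite{Montesinos}, the boundary of the plumbing is the branched double cover of an alternating arborescent link with this Tait graph.
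\end{proof}

\end{document}
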